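\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{claim*}{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\Iso}{\mathrm{Iso}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An oscillation stable isometry group in Solovay's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kechris, Pestov and Todorcevic asked whether a nontrivial topological group can be oscillation stable; Hjorth proved that a Polish one cannot. We show that such groups exist in $\mathsf{ZF}+\mathsf{DC}$ if all sets of reals have the Baire property: there is then a nonseparable Urysohn sphere whose isometry group is oscillation stable and contains every Polish group.\\
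The proof rests on a lemma about free actions. The same method gives an infinite set $X$ such that every real-valued coloring of the injective sequences in $X$ has a homogeneous set equinumerous with $X$. We do not decide the question in $\mathsf{ZFC}$.
\end{abstract}
\maketitle

\section{Introduction.}
The isometry group of the Urysohn space contains all Polish groups (\cite{Usp1}), is homeomorphic to the Hilbert space (\cite{Mel1}), and is extremely amenable (\cite{Pes}). The last property amounts to an approximate finite Ramsey theorem. Kechris, Pestov and Todorcevic \cite{KPT} introduced its infinite counterpart, \emph{oscillation stability}.\footnote{The definitions are recalled in Section 2.} For the isometry group of an ultrahomogeneous metric space $X$, it says roughly that each uniformly continuous coloring of the embeddings of a finite space into $X$ is almost constant inside some isometric copy of $X$ itself. When $X$ is the Urysohn sphere $\U_1$ this is true for colorings of points, by a theorem of Nguyen Van Th\'e and Sauer (\cite{NS}), but it is false for colorings of pairs.

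It was asked in \cite{KPT} whether there is any nontrivial oscillation stable topological group. Hjorth \cite{Hjo} proved that there is no Polish one, and Melleray \cite{Mel2} gave a simpler proof; the general problem is again recorded as open by Zucker in \cite{Zuc}. One might expect Hjorth's theorem to be a special case of a fact about all topological groups. We show that no such fact can be proved in $\mathsf{ZF}$ with the axiom of dependent choices $\mathsf{DC}$. Let $\mathsf{BP}$ be the statement that every set of reals has the Baire property.

\begin{thm*}[$\mathsf{ZF}+\mathsf{DC}+\mathsf{BP}$]
There is an ultrahomogeneous metric space $W\supseteq \U_1$ of diameter $1$ such that $\Iso(W)$ is oscillation stable and contains every Polish group as a topological subgroup.
\end{thm*}

The hypotheses hold in Solovay's model (\cite{Sol}), and in $L(\R)$ if it satisfies the axiom of determinacy; by Shelah's theorem (\cite{She}) they are consistent if $\mathsf{ZF}$ is. Thus a positive answer to the question of \cite{KPT} is consistent with $\mathsf{ZF}+\mathsf{DC}$. This falls short of an answer in $\mathsf{ZFC}$: the space $W$ is built without $\mathsf{BP}$, but we will see that under the axiom of choice its isometry group is not oscillation stable.

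The construction gives exact partition relations, for colorings which need not be continuous. In the last section we use it to obtain the following.

\begin{thm*}[$\mathsf{ZF}+\mathsf{DC}+\mathsf{BP}$]
Every quotient of $\R$ injects into an infinite quotient $X$ of $\R$ with the following property: for every map $c$ from the injective sequences in $X$ to $\R$, there is $Y\subseteq X$, in bijection with $X$, such that $c$ is constant on the injective sequences in $Y$.
\end{thm*}

The closest earlier result that we know is due to Chan and Meehan \cite{CM}: under determinacy, $2^{\N}/E_0$ has this property for finite colorings of ordered pairs, and fails it for triples. Other partition relations for structures without choice are studied in \cite{LSW} and \cite{GS}.

The proof starts from a free action for which every coloring is constant on some orbit. It is obtained from an acyclic graph; that such graphs can obstruct Baire measurable colorings is familiar from the work of Kechris, Solecki and Todorcevic (\cite{KST}). We then attach to each orbit a copy of the very space that is being built. To make the space homogeneous we use free groups with Graev metrics, an idea taken from Uspenskij \cite{Usp2}. The main difficulty is that the resulting definition is circular, and most of our work goes into showing that it does not collapse distances.

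\section{Notations and definitions.}
We work in $\mathsf{ZF}+\mathsf{DC}$ and mention $\mathsf{BP}$ whenever it is used. A set is \emph{small} if it is the range of a map defined on $2^{\N}$. Finite products and countable powers of small sets are small, and so is the set of finite sequences from a small set. The ordinal $\omega_1$ is small, and its countable subsets are bounded.

All our metric spaces have diameter at most $1$. The group $\Iso(X)$ of surjective isometries of $X$ carries the topology of pointwise convergence. We call $X$ \emph{ultrahomogeneous} (resp. \emph{countably homogeneous}) if all isometries between finite (resp. countable) subsets of $X$ extend to elements of $\Iso(X)$. Two sequences $\bar x,\bar y\in X^{\N}$ are \emph{isometric} if $d(x_i,x_j)=d(y_i,y_j)$ for all $i,j$. The Urysohn sphere $\U_1$ is the complete separable ultrahomogeneous space which contains all separable spaces of diameter at most $1$. Every Polish group is isomorphic to a topological subgroup of $\Iso(\U_1)$, see \cite{Usp2}.

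The completion $\widehat G$ of a topological group $G$ for its left uniformity is a topological semigroup. Each bounded left uniformly continuous $\varphi\colon G\to\R$ has a continuous extension $\widehat\varphi$ to $\widehat G$.

\begin{defn}[\cite{KPT}]
The group $G$ is \emph{oscillation stable} if, for every such $\varphi$ and every $\eps>0$, there is a nonempty right ideal of $\widehat G$ on which $\widehat \varphi$ has oscillation less than $\eps$.
\end{defn}

If $G=\Iso(X)$, then $\widehat G$ consists of those maps from $X$ to its completion which are pointwise limits of elements of $G$. In particular, when $X$ is ultrahomogeneous, every isometric embedding of $X$ into itself belongs to $\widehat G$.

A \emph{pseudonorm} on a group is a nonnegative function $N$ such that $N(1)=0$, $N(g^{-1})=N(g)$ and $N(gh)\le N(g)+N(h)$.

Finally we recall Graev's construction (\cite{Gra}) in the form that we need. Let $\Gamma$ be a set of letters, partitioned into \emph{families}, and suppose that each family carries a pseudometric $\rho$. A \emph{matching} of a word $\gamma_1^{\eps_1}\cdots\gamma_n^{\eps_n}$, with $\eps_i=\pm1$, is a noncrossing partition of $\{1,\ldots,n\}$ into pairs $\{i,j\}$ such that $\eps_i=-\eps_j$ and $\gamma_i,\gamma_j$ are in the same family. Its \emph{cost} is the sum of $\rho(\gamma_i,\gamma_j)$ over these pairs. Let $\|w\|$ be the least cost of a matching of the word $w$, or $\infty$ if there is none.

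Inserting two adjacent mutually inverse letters does not increase $\|w\|$, since they can be matched together. Neither does deleting them: if they were not matched together, match their two partners and use the triangle inequality. Hence $\|\cdot\|$ is well defined on the free group over $\Gamma$, and can be computed from any word, reduced or not. It is a conjugation-invariant pseudonorm with values in $[0,\infty]$.

\section{A lemma about free actions.}
With the axiom of choice, a free action of a nontrivial group always admits a $2$-coloring which is constant on no orbit. The next lemma, which contains our only use of $\mathsf{BP}$, goes in the opposite direction.

\begin{lem}\label{free}
Let $G$ be a group which injects, as a set, into $2^{\N}$. There is a small set $E$ with a free right action of $G$ such that, if $\mathsf{BP}$ holds, every map $c\colon E\to\R^{\N}$ is constant on some orbit.
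\end{lem}

\noindent{\bf Proof of Lemma \ref{free}.}
Let $\mathcal C$ be the Cantor space of subsets of the binary tree $2^{<\N}$. It is a group under symmetric difference, which we denote by $+$. Let $Q$ be its quotient by the subgroup of finite sets, and write $[S]$ for the class of $S$.

Let $P$ be the set of pairs $(S,D)$ with $S\in\mathcal C$ and $D\subseteq\N$ infinite. Fix an injection $(p,g)\mapsto b_{p,g}$ of $P\times G$ into $2^{\N}$, and for $p=(S,D)$ set
$$B_{p,g}=\{b_{p,g}|_n \colon n\in D\},\qquad q(p,g)=[S+B_{p,g}]\ .$$
The sets $B_{p,g}$ are infinite and have pairwise finite intersections. Form the bipartite graph on $P\sqcup Q$ having, for each $(p,g)$, one edge from $p$ to $q(p,g)$.

This graph has no cycles, not even of length two. Indeed, a cycle would consist of distinct edges $(p_i,g_i)$, $(p_i,g'_i)$, for $i\in\mathbb Z/n\mathbb Z$, with $q(p_i,g'_i)=q(p_{i+1},g_{i+1})$. Adding these equalities, we would find that $\sum_i(B_{p_i,g_i}+B_{p_i,g'_i})$ is finite, which is absurd.

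Let $E$ be the quotient of $(P\sqcup Q)\times G$ by the equivalence relation generated by
$$(p,gh)\sim(q(p,g),h)\qquad (p\in P,\ g,h\in G)\ .$$
This is a small set, and $G$ acts on it by right multiplication on the second coordinate. A chain of elementary equivalences from $(v,h)$ to $(v,h')$ follows a closed walk in our graph. Unless it is empty, this walk crosses some edge and immediately crosses it back, and the two corresponding equivalences cancel. By induction $h=h'$, so the action is free.

\begin{claim*}
If $A\subseteq\mathcal C$ is comeager, there is $p=(S,D)\in P$ such that $S+B_{p,g}\in A$ for all $g\in G$.
\end{claim*}

\noindent{\bf Proof of the Claim.}
We use the standard description of comeager sets by blocks (see \cite{Tal}). Let $O_n$ be dense open sets whose intersection is contained in $A$, and set $m_0=0$. Suppose that $m_n$ is defined. A subset of the tree has finitely many possible traces on the levels $\le m_n$. Treating these one after the other, we find $m_{n+1}>m_n$ and a subset $S_n$ of $T_n=\{t\colon m_n<|t|<m_{n+1}\}$ such that every $S'\in\mathcal C$ with $S'\cap T_n=S_n$ belongs to $O_n$. Take $S=\bigcup S_n$ and $D=\{m_n\colon n\in\N\}$. No $B_{p,g}$ meets any $T_n$, so $p=(S,D)$ works. \hfill$\square_{\text{claim}}$\\

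Now assume $\mathsf{BP}$, and let $c\colon E\to\R^{\N}$. The map $S\mapsto c([S],1)$ is invariant under finite changes, and $\R^{\N}$ injects into $2^{\N}$. By the topological zero-one law (\cite[8.47]{Kec}), applied to each binary coordinate, this map is constant on a comeager set $A$. For $p$ as in the claim, $c(p,g)=c(q(p,g),1)$ does not depend on $g$. \hfill$\square_{\text{\ref{free}}}$

\section{Construction of the space $W$.}
Suppose that a topological group $K$ acts continuously by isometries on a metric space $X$. We say that $\bar x\in X^{\N}$ is \emph{equicontinuous} if the pseudonorm $k\mapsto\sup_i d(kx_i,x_i)$ is continuous on $K$. This holds when $\bar x$ has finite range, and it always holds when $K$ is trivial. Both of our theorems come from the following result.

\begin{prop}\label{main}
Let $U$ be a small metric space, and $K$ a Polish group acting continuously by isometries on $U$. There is a small metric space $W\supseteq U$ with the following properties.
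\begin{itemize}
\item[(a)] The action of $K$ extends to a continuous isometric action on $W$.
\item[(b)] If $\bar x,\bar y\in W^{\N}$ are isometric and equicontinuous, some element of $\Iso(W)$ maps $\bar x$ to $\bar y$.
\item[(c)] Assume $\mathsf{BP}$. For each $n\in\N$ let $\bar x^n\in W^{\N}$ be equicontinuous, and let $c_n\colon W^{\N}\to\R$ be any map. There is an isometric embedding $e\colon W\to W$ such that $c_n(e\bar y)=c_n(e\bar x^n)$ for all $n$ and all equicontinuous $\bar y$ isometric to $\bar x^n$.
\item[(d)] If $K$ is trivial and all distances in $U$ are $0$ or $1$, then all distances in $W$ are $0$ or $1$.
\end{itemize}
\end{prop}

Let us describe the plan. A free group $F$ will act on $W$, and each element of the $F$-set $E$ of Lemma \ref{free} will act as an isometric embedding. For (b), we want a generator of $F$ to send $\bar x$ to $\bar y$ whenever these sequences are isometric. But imposing such a relation can decrease distances in $W$, hence also in the copies $eW$, where $\bar x$ and $\bar y$ may lie. To break the circle, we attach an ordinal to each relation, and impose the relation only if it is justified by relations with smaller ordinals. We then have to prove that later relations never spoil this justification.\\

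\noindent{\bf The points.}
Let $\Lambda=2^{\N}$, and let $F$ be the free group over $K\times\Lambda$. The letters $(k,\lambda)$ with a given $\lambda$ form the \emph{family} $\lambda$. For $L\subseteq\Lambda$, let $F_L$ be the subgroup generated by $K\times L$. The group $K$ acts on $F$ by automorphisms $f\mapsto{}^kf$, where ${}^k(l,\lambda)=(kl,\lambda)$.

Let $E$ be given by Lemma \ref{free} for the group $F$, and let $Z$ be the set of formal expressions
$$x=f\cdot e_1\ldots e_n\,a\qquad(f\in F,\ n\ge0,\ e_i\in E,\ a\in U)\ .$$
We call $f$ the \emph{head} of $x$, $e_1\ldots e_na$ its \emph{tail}, and $n$ its \emph{depth}. We identify $a\in U$ with $1\cdot a$. Elements $g\in F$, $e\in E$ and $k\in K$ act on a point with head $f$ and tail $z$ by
$$g(f\cdot z)=gf\cdot z,\qquad e(f\cdot z)=1\cdot(ef)z,\qquad k(f\cdot z)={}^kf\cdot kz\ .$$
Here $(ef)z$ is the tail obtained by writing the element $ef$ of $E$ in front of $z$; and $kz$ is given by the action on $U$ if $z\in U$, while $kz=z$ otherwise. As maps on $Z$,
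\begin{equation}\label{rules}
e\circ g=eg,\qquad k\circ g={}^kg\circ k,\qquad k\circ e=e\ .
\end{equation}
Since $F$ acts freely on $E$, each $e$ is injective on $Z$. The sets $eZ$ and $e'Z$ are equal if $e,e'$ are in the same orbit, and disjoint otherwise.

The set $Z$ is small, and so is the set $\mathcal N$ of continuous real-valued pseudonorms on $K$. So we may fix a surjection
$$\Lambda\to Z^{\N}\times Z^{\N}\times\mathcal N\times\omega_1,\qquad \lambda\mapsto(\bar x^\lambda,\bar y^\lambda,N_\lambda,\alpha_\lambda)\ .$$
We call $\alpha_\lambda$ the \emph{rank} of $\lambda$. For a letter $\gamma=(k,\lambda)$ we set $x_i^\gamma=kx_i^\lambda$ and $y_i^\gamma=ky_i^\lambda$. The family $\lambda$ is given the pseudometric $\rho((k,\lambda),(l,\lambda))=N_\lambda(k^{-1}l)$. The resulting Graev pseudonorm $\|\cdot\|$ on $F$ is $K$-invariant.\\

\noindent{\bf Closed pairs.}
For a pair $C=(\Lambda_C,E_C)$ with $\Lambda_C\subseteq\Lambda$ and $E_C\subseteq E$, write $F_C=F_{\Lambda_C}$. Let $Z_C$ be the set of points $f\cdot e_1\ldots e_na$ with $f\in F_C$ and all $e_i\in E_C$.

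\begin{defn}
The pair $C$ is \emph{closed} if
\begin{itemize}
\item for all $e\in E_C$ and $f\in F$, one has $ef\in E_C$ if and only if $f\in F_C$;
\item for all $\lambda\in\Lambda_C$ and $i\in\N$, the points $x_i^\lambda$ and $y_i^\lambda$ belong to $Z_C$.
\end{itemize}
\end{defn}

If $C$ is closed, then $F_C$, $E_C$ and $K$ map $Z_C$ into itself. The pair $(\Lambda,E)$ is closed, and so is any intersection of closed pairs. Hence for each $\lambda$ there is a least closed pair $C(\lambda)$ such that $Z_{C(\lambda)}$ contains all $x_i^\lambda$ and $y_i^\lambda$. It depends only on these two sequences.

The set $\Lambda_{C(\lambda)}$ is countable. To see this, start with the families and the elements of $E$ which are written in $\bar x^\lambda,\bar y^\lambda$, and repeat the following $\omega$ times: for each family $\mu$ already obtained, add those written in $\bar x^\mu,\bar y^\mu$; for any two elements $e,ef$ already obtained, add the families written in $f$ (which is unique, by freeness). This produces countable sets $L\subseteq\Lambda$ and $D\subseteq E$ such that $(L,DF_L)$ is closed, and then $\Lambda_{C(\lambda)}\subseteq L$.\\

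\noindent{\bf The distance.}
Suppose that a set $V\subseteq\Lambda$ is given, and let $C$ be closed. A \emph{$C$-step} joins, in either direction, two points of one of the following forms, where $u$ is a composition of elements of $F_C$ and $E_C$:
\begin{itemize}
\item[(I)] $ua$ and $ub$, with $a,b\in U$; the length is their distance in $U$.
\item[(II)] $uz$ and $uwz$, with $z\in Z_C$ and $w\in F_C$; the length is $\|w\|$.
\item[(III)] $uy_i^\gamma$ and $u\gamma x_i^\gamma$, with $\gamma\in K\times(\Lambda_C\cap V)$ and $i\in\N$; the length is $0$.
\end{itemize}
The way a step is written is regarded as part of the step. A \emph{$C$-path} is a finite sequence $\pi$ of consecutive $C$-steps, and $\ell(\pi)$ is the sum of their lengths. For $s,t\in Z_C$, let $d_C(s,t)$ be the infimum of $1$ and the lengths of all $C$-paths from $s$ to $t$.

This is a pseudometric on $Z_C$, and it depends on $V$ only through $V\cap\Lambda_C$. By \eqref{rules}, the elements of $F_C$, $E_C$ and $K$ send $C$-steps to $C$-steps of the same length. So $F_C$ and $K$ preserve $d_C$, and the elements of $E_C$ are $1$-Lipschitz.

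We now define $V$ by induction on rank. We put $\lambda$ in $V$ if and only if
\begin{itemize}
\item[(V1)] $\alpha_\mu<\alpha_\lambda$ for all $\mu\in\Lambda_{C(\lambda)}$,
\end{itemize}
and the pseudometric $\delta=d_{C(\lambda)}$, which is then already determined, satisfies
\begin{itemize}
\item[(V2)] $\delta(x_i^\lambda,x_j^\lambda)=\delta(y_i^\lambda,y_j^\lambda)$ for all $i,j$;
\item[(V3)] $\delta(kx_i^\lambda,x_i^\lambda)+\delta(ky_i^\lambda,y_i^\lambda)\le N_\lambda(k)$ for all $i$ and all $k\in K$.
\end{itemize}
If $\lambda\in V$, and $\gamma=(k,\lambda)$, $\gamma'=(k',\lambda)$, then for all $i,l$ we have
\begin{equation}\label{distortion}
\big|d_{C(\lambda)}(x_i^\gamma,x_l^{\gamma'})-d_{C(\lambda)}(y_i^\gamma,y_l^{\gamma'})\big|\le\rho(\gamma,\gamma')\ .
\end{equation}
Indeed, by $K$-invariance and (V2) the left side vanishes when $k'=k$. In general it is therefore at most $\delta(kx_l^\lambda,k'x_l^\lambda)+\delta(ky_l^\lambda,k'y_l^\lambda)$, and (V3) applies.

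When $C=(\Lambda,E)$ we simply speak of steps and paths, and write $d$ for $d_C$. Clearly $d\le d_C$ on $Z_C$. The reverse inequality is the key point.

\begin{lem}\label{local}
Let $s,t\in Z$ and $v\in F$, and let $\pi$ be a path from $s$ to $vt$.
\begin{itemize}
\item[(i)] If $C$ is closed and $s,t\in Z_C$, then $d_C(s,t)\le\ell(\pi)+\|v\|$.
\item[(ii)] If $s=ex$ and $t=ey$, with $e\in E$ and $x,y\in Z$, then $d(x,y)\le\ell(\pi)+\|v\|$.
\end{itemize}
Consequently $d=d_C$ on $Z_C$ for each closed $C$, and each $e\in E$ preserves $d$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{local}.}
Let $\beta_1\ge\cdots\ge\beta_m$ be the ranks of the families used in the steps of type (III) of $\pi$, listed with multiplicity. The \emph{weight} of $\pi$ is the ordinal $\omega^{\beta_1}+\cdots+\omega^{\beta_m}$. It decreases when one such step is replaced by finitely many steps of smaller rank. The \emph{depth} of $\pi$ is the largest depth of its points. We prove (i) and (ii) together, for all choices of the data, by lexicographic induction on (weight, depth). We may assume that $\ell(\pi)+\|v\|<1$.

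Call a step \emph{outer} if its map $u$ belongs to $F$, and \emph{inner} otherwise. For an inner step, \eqref{rules} gives $u=f\circ e_1\circ\cdots\circ e_n$ with $n\ge1$, so both of its points lie in $fe_1Z$. Thus inner steps and steps of type (I) do not change the head.

An outer step of type (II) goes from a point $z$ to a point $w'z$, where $w'\in F$ and $\|w'\|$ is the length of the step. Delete this step and apply $w'^{-1}$ to the rest of the path. This replaces $v$ by $w'^{-1}v$, and increases neither $\ell(\pi)+\|v\|$, nor the weight, nor the depth. So we may assume that $\pi$ has no outer step of type (II).

Set $L=\Lambda_C$ when proving (i), and $L=\emptyset$ when proving (ii). In both situations $F_L$ contains the heads of $s$ and $t$, as well as the heads of $x_i^\gamma$ and $y_i^\gamma$ for all $\gamma\in K\times L$.\\

\noindent\emph{Case 1: some outer step of type (III) uses a family outside $L$.}

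Among the families outside $L$ used by outer steps, let $\lambda$ have maximal rank. Put $F'=F_{\Lambda\setminus\{\lambda\}}$. If an outer step of type (III) uses the letter $\gamma$, of family $\mu$, then the heads of $x_i^\gamma$ and $y_i^\gamma$ lie in $F'$. This is clear if $\mu\in L$. Otherwise it follows from (V1), as the families written in these heads have rank less than $\alpha_\mu\le\alpha_\lambda$. Hence each step of $\pi$, except for the outer steps of type (III) and family $\lambda$, multiplies the head on the right by an element of $F'$.

List the exceptional steps in order, and let $\gamma_1,\ldots,\gamma_n$ be their letters. For some $u_j\in F$ and some index $i$, the $j$-th one goes
\begin{itemize}
\item from $u_jy_i^{\gamma_j}$ to $u_j\gamma_jx_i^{\gamma_j}$, in which case we set $\eps_j=1$; or
\item from $u_jx_i^{\gamma_j}$ to $u_j\gamma_j^{-1}y_i^{\gamma_j}$, in which case we set $\eps_j=-1$.
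\end{itemize}
Following the head along $\pi$, we find $f_0,\ldots,f_n\in F'$ such that
$$u_1=f_0,\qquad u_{j+1}=u_j\gamma_j^{\eps_j}f_j\quad (j<n),\qquad v=f_0\gamma_1^{\eps_1}f_1\cdots\gamma_n^{\eps_n}f_n\ .$$
Write each $f_j$ as a reduced word, and take a matching of cost $\|v\|$ of the resulting word for $v$. The letters $\gamma_1,\ldots,\gamma_n$ are the only ones of family $\lambda$, so they are matched among themselves. The matching being noncrossing, two consecutive ones $\gamma=\gamma_j$ and $\gamma'=\gamma_{j+1}$ are matched together, and the letters of $f_j$ are matched among themselves.

We assume that $\eps_j=1$ and $\eps_{j+1}=-1$. For the other case, exchange $x$ with $y$ and reverse the exponents of $\gamma,\gamma'$ below. Put $u=u_j$ and $h=\gamma f_j\gamma'^{-1}$. Then $v=uhr$, where $r$ is the remainder of the word, and $v'=ur$ satisfies
\begin{equation}\label{cost}
\|v'\|+\|f_j\|+\rho(\gamma,\gamma')\le\|v\|\ .
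\end{equation}
For some indices $i,l$, the path $\pi$ has the form
$$s\xrightarrow{\ \pi_1\ }uy_i^\gamma\longrightarrow u\gamma x_i^\gamma\xrightarrow{\ \sigma\ }u\gamma f_jx_l^{\gamma'}\longrightarrow uhy_l^{\gamma'}\xrightarrow{\ \pi_2\ }vt\ ,$$
where the unlabeled arrows are the two matched steps.

Now $(u\gamma)^{-1}\sigma$ is a path from $x_i^\gamma$ to $f_jx_l^{\gamma'}$, of smaller weight than $\pi$. By the induction hypothesis (i), for the closed pair $C(\lambda)$,
$$d_{C(\lambda)}(x_i^\gamma,x_l^{\gamma'})\le\ell(\sigma)+\|f_j\|\ .$$
Using \eqref{distortion} and \eqref{cost}, we get
$$d_{C(\lambda)}(y_i^\gamma,y_l^{\gamma'})\le\ell(\sigma)+\|v\|-\|v'\|<1\ .$$
So, given $\eta>0$, there is a $C(\lambda)$-path $\tau$ from $y_i^\gamma$ to $y_l^{\gamma'}$ of length at most $\ell(\sigma)+\|v\|-\|v'\|+\eta$. By (V1), all its steps of type (III) have rank less than $\alpha_\lambda$. The concatenation $\pi'$ of $\pi_1$, $u\tau$ and $uh^{-1}u^{-1}\pi_2$ is therefore a path from $s$ to $v't$ of smaller weight than $\pi$, and
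$$\ell(\pi')+\|v'\|\le\ell(\pi)+\|v\|+\eta\ .$$
We conclude by applying the induction hypothesis to $\pi'$ and letting $\eta$ tend to $0$.\\

\noindent\emph{Case 2: all outer steps of type (III) use families in $L$.}

We begin with an observation. Let $\sigma$ be a path which starts in some $eZ$ and has no outer step of type (II) or (III). The points of an outer step of type (I) have depth $0$, so $\sigma$ stays in $eZ$ and has only inner steps. The map $u$ of each step begins with an element of the orbit $eF$, hence can be written $e\circ u'$, with $u'$ a composition of elements of $F$ and $E$. As $e$ is injective, we obtain $\sigma=e\sigma'$ for a path $\sigma'$ of the same length and weight, and of smaller depth.

In situation (ii), this applies to $\pi$ itself. So $vt$ has head $1$, whence $v=1$, and $\pi=e\pi'$ for a path $\pi'$ from $x$ to $y$. This proves (ii).

In situation (i), all points of $\pi$ have their head in $F_C$. In particular $v\in F_C$, so $vt\in Z_C$ and $d_C(vt,t)\le\|v\|$. Likewise, the outer steps of type (III) of $\pi$ have $u\in F_C$, so they are $C$-steps. Removing them cuts $\pi$ into pieces with endpoints in $Z_C$. It is enough to show that $d_C(z,z')\le\ell(\sigma)$ for each such piece $\sigma$, from $z$ to $z'$.

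The head is constant along $\sigma$, and after applying an element of $F_C$ we may assume that it is $1$. If $z\in U$, then $\sigma$ consists of outer steps of type (I), and is a $C$-path. Otherwise $z=ez_1$ with $e\in E_C$ and $z_1\in Z_C$. By the observation $\sigma=e\sigma'$, where $\sigma'$ goes from $z_1$ to a point $z_1'$ such that $z'=ez_1'$. If $g$ is the head of $z_1'$, then $eg\in E_C$ because $z'\in Z_C$. Since $C$ is closed, $g\in F_C$, and so $z_1'\in Z_C$. The path $\sigma'$ has no larger weight than $\pi$, and smaller depth. By the induction hypothesis,
$$d_C(z,z')\le d_C(z_1,z_1')\le\ell(\sigma')=\ell(\sigma)\ .$$
This completes the induction. The last sentence of the lemma follows by taking $v=1$. \hfill$\square_{\text{\ref{local}}}$\\

\noindent{\bf Proof of Proposition \ref{main}.}
Let $W$ be the metric space obtained from $(Z,d)$ by identifying points at distance $0$. It is small, $F$ and $K$ act on it by isometries, and by Lemma \ref{local} each $e\in E$ induces an isometric embedding of $W$ into itself. For the closed pair $C=(\emptyset,\emptyset)$ we have $Z_C=U$, and $d_C$ is the given metric of $U$. So Lemma \ref{local} also shows that $U$ is a subspace of $W$.

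(a) Let $x=f\cdot z$, with $f=\gamma_1^{\eps_1}\cdots\gamma_n^{\eps_n}$ and $\gamma_j=(k_j,\lambda_j)$. In the word $f^{-1}\,{}^kf$, match each letter of $f^{-1}$ with the corresponding letter of ${}^kf$. A step of type (II) then gives
$$d(kx,x)\le\sum_{j=1}^nN_{\lambda_j}(k_j^{-1}kk_j)+d(1\cdot kz,1\cdot z)\ ,$$
and the right side tends to $0$ as $k\to1$.

(b) Lift $\bar x,\bar y$ to sequences in $Z$, and set
$$N(k)=\sup_id(kx_i,x_i)+\sup_id(ky_i,y_i)\ .$$
Then $N\in\mathcal N$. Let $C$ be the least closed pair such that $Z_C$ contains both sequences. As $\Lambda_C$ is countable, some $\alpha<\omega_1$ exceeds the ranks of all its elements. Pick $\lambda$ with $(\bar x^\lambda,\bar y^\lambda,N_\lambda,\alpha_\lambda)=(\bar x,\bar y,N,\alpha)$. Then $C(\lambda)=C$ and (V1) holds. Conditions (V2) and (V3) hold for $d$, hence for $d_C$ by Lemma \ref{local}. So $\lambda\in V$, and the steps of type (III) show that the element $(1,\lambda)$ of $F$ maps $\bar x$ to $\bar y$ in $W$.

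(c) By Lemma \ref{free}, the map $e\mapsto(c_n(e\bar x^n))_{n\in\N}$ is constant on some orbit $eF$. If $\bar y$ is equicontinuous and isometric to $\bar x^n$, the proof of (b) gives $f\in F$ with $\bar y=f\bar x^n$. Then $c_n(e\bar y)=c_n((ef)\bar x^n)=c_n(e\bar x^n)$.

(d) If $K$ is trivial, each family has a single letter, so $\|\cdot\|$ takes only the values $0$ and $\infty$. Under the assumption on $U$, every path of finite length then has integer length. \hfill$\square_{\text{\ref{main}}}$

\section{Oscillation stability of $\Iso(W)$.}
Let $K=\Iso(\U_1)$. Let $U$ be the disjoint union of $\U_1$ and a copy $S$ of $2^{\N}$, where each point of $S$ is fixed by $K$ and lies at distance $1$ from all other points. (The set $S$ is only needed for Proposition \ref{choice}.) In this section $W$ is the space given by Proposition \ref{main} for these data. By (b) it is ultrahomogeneous. Since it contains $\U_1$, it shares the Urysohn property: it realizes all one-point extensions, of diameter at most $1$, of its finite subsets.

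\begin{thm}\label{stable}
Every Polish group is isomorphic to a topological subgroup of $G=\Iso(W)$. If $\mathsf{BP}$ holds, then $G$ is oscillation stable; in fact, for every bounded left uniformly continuous $\varphi\colon G\to\R$, the function $\widehat\varphi$ is constant on a nonempty right ideal of $\widehat G$.
\end{thm}

\noindent{\bf Proof of Theorem \ref{stable}.}
By (a) we have a continuous homomorphism $K\to G$. Restriction to $\U_1$ is a continuous inverse on its range, so it is a topological embedding. The first assertion follows from the universality of $\Iso(\U_1)$.

Now let $\varphi$ be given. For each $n$, choose a sequence $\bar x^n$ with finite range such that $|\varphi(g)-\varphi(h)|\le2^{-n}$ whenever $g\bar x^n=h\bar x^n$. For $\bar y$ isometric to $\bar x^n$, set
$$c_n(\bar y)=\sup\{\varphi(h)\colon h\in G,\ h\bar x^n=\bar y\}\ ,$$
and set $c_n=0$ elsewhere. An isometric embedding $e'\colon W\to W$ is a pointwise limit of isometries $h$ such that $h\bar x^n=e'\bar x^n$. Hence
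$$|\widehat\varphi(e')-c_n(e'\bar x^n)|\le2^{-n}\ .$$
Let $e$ be given by (c). For $g\in G$ we have $c_n(eg\bar x^n)=c_n(e\bar x^n)$, and therefore $|\widehat\varphi(eg)-\widehat\varphi(e)|\le2^{1-n}$, for all $n$. So $\widehat\varphi$ is constant on $eG$, and by continuity on the right ideal $e\widehat G$. \hfill$\square_{\text{\ref{stable}}}$\\

The hypothesis $\mathsf{BP}$ cannot simply be dropped, as a metric form of Sierpi\'nski's coloring shows (compare Case III in \cite{Mel2}).

\begin{prop}\label{choice}
If the axiom of choice holds, then $\Iso(W)$ is not oscillation stable.
\end{prop}

\noindent{\bf Proof of Proposition \ref{choice}.}
Enumerate $W$ as $\{w_\alpha\colon\alpha<2^{\aleph_0}\}$. For $x,y$ in the completion of $W$, set
$$\psi_\alpha(x)=\inf_{\beta\le\alpha}d(x,w_\beta),\qquad c(x,y)=\sup_\alpha\ \min\Big(\frac14-\psi_\alpha(x),\ \psi_\alpha(y)-\frac14\Big)\ .$$
The map $c$ is Lipschitz. Since $\psi_\alpha$ is nonincreasing in $\alpha$, the numbers $c(x,y)$ and $c(y,x)$ are never both positive. Fix distinct $a,b\in S$ and let $\varphi(g)=c(ga,gb)$.

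Let $e\in\widehat G$. Pick $x\in e(S)$, and $\alpha$ such that $\psi_\alpha(x)\le1/8$. Each $w_\beta$ is at distance less than $1/2$ from at most one point of $e(S)$, so some $y\in e(S)$ has $\psi_\alpha(y)\ge1/2$. Then $c(x,y)\ge1/8$ and $c(y,x)\le0$. By ultrahomogeneity, both $(x,y)$ and $(y,x)$ have the form $(ega,egb)$ with $g\in G$. So $\widehat\varphi$ has oscillation at least $1/8$ on every right ideal containing $e$. \hfill$\square_{\text{\ref{choice}}}$\\

Thus, if $\mathsf{ZF}$ is consistent, the oscillation stability of $\Iso(W)$ is independent of $\mathsf{ZF}+\mathsf{DC}$.

\section{Colorings of countable sets.}
When $K$ is trivial all sequences are equicontinuous, and Proposition \ref{main} becomes a partition theorem with infinite exponent.

\begin{thm}\label{partition}
Assume $\mathsf{BP}$. Every small metric space $U$ is contained in a small, countably homogeneous metric space $W$ with the following property. For every countable metric space $A$ and every real-valued coloring of the isometric embeddings of $A$ into $W$, there is an isometric copy $W'\subseteq W$ of $W$ such that all embeddings of $A$ into $W'$ have the same color. One copy $W'$ can be chosen for countably many spaces and colorings at once. If all distances in $U$ are $0$ or $1$, one can require the same of $W$.
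\end{thm}

\noindent{\bf Proof of Theorem \ref{partition}.}
Apply Proposition \ref{main} with $K$ trivial. Countable homogeneity is (b), and the last assertion is (d). We need only consider nonempty spaces $A$ which embed in $W$. Once such an $A$ is enumerated, possibly with repetitions, its embeddings are the sequences isometric to a fixed one. So we can take $W'=e(W)$, with $e$ given by (c). \hfill$\square_{\text{\ref{partition}}}$\\

For $U=\U_1$ the space obtained is complete: a Cauchy sequence in $W$ is isometric to one in $\U_1$, and so converges by countable homogeneity.

The second theorem of the introduction is the case where $U$ is an infinite set with the discrete metric and $A=\N$. For the resulting set $X$, the proof of Theorem \ref{stable} shows that the full symmetric group of $X$, with the topology of pointwise convergence, is oscillation stable. So under $\mathsf{BP}$ there are examples whose identity has a neighborhood basis of open subgroups.

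We do not know whether a nontrivial oscillation stable group can exist in a model of $\mathsf{ZFC}$. Theorem \ref{stable} shows that a proof that none exists would have to use a form of choice which fails in Solovay's model.

\end{document}
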